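\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{A short proof of the central limit theorem for transient
duplication--divergence models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbour and Lo proved a central limit theorem for the logarithm of the
degree of a typical vertex in a transient duplication--divergence model.
We give a short proof of their theorem, under the same assumptions. It
rests on one estimate, which says that the complex powers $k\mapsto k^z$
are approximate eigenfunctions of the generator of the associated
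birth--catastrophe process. A negative value of~$z$ shows that the error is
integrable over time, and imaginary values then give the limiting
characteristic function. The same estimate yields their almost sure growth
theorem and their central limit theorem in discrete time.
\end{abstract}

\noindent{\bf Keywords:} Duplication--divergence graph, birth--catastrophe
process, central limit theorem, characteristic function.

\medskip\noindent
{\bf MSC subject classification:} 60F05; 05C82, 60J27, 92C42

\section{Introduction}

A duplication--divergence (DD) graph grows by imperfect copying. Each
arriving vertex picks an existing vertex uniformly at random. With
probability~$q$, it inherits all the neighbours of that vertex; otherwise,
it inherits each of them independently with probability~$p$. Graphs of this
kind were proposed for biological networks in \cite{Bhan}, \cite{Vazquez}
and~\cite{Chung}. Depending on the parameters, either almost all vertices
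are isolated in the limit, or a positive fraction of them have diverging
degrees; for $q=0$, see~\cite{HP}. The second regime is called transient.

The expected degree distribution can be studied through a
birth--catastrophe process~$X$, as in~\cite{Jordan}. Barbour and
Lo~\cite{BL} allow this process to have state dependent rates and general
thinning distributions. Their main result is a central limit theorem for
$\log X_t$ in the transient regime. An analogous theorem for continuous
state branching processes with catastrophes is in~\cite{BPS}, and a law of
large numbers for the logarithm of the degree, in a model with links
between a vertex and its copy, has recently been given in~\cite{DMMT}.

The proof in~\cite{BL}, which is the only one known to us, follows the
paths of~$X$. Four lemmas control the growth between catastrophes, the
sizes of the catastrophes and the times at which they occur, and lead to an
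almost sure limit theorem. The catastrophes are then coupled to a Poisson
process, and a normal approximation is transferred to $\log X_t$ on a
suitable event of high conditional probability. A further coupling, with a
random time change, is used for the discrete time model.

In this paper, we work directly with the characteristic function of
$\log X_t$, which satisfies a scalar linear differential equation up to an
integrable error. This requires neither the almost sure theorem nor any
pathwise estimate or coupling. All our test functions are bounded and
vanish at zero, so we need no moment bounds for $\log X_t$, and no
conditioning on survival.

The ingredients have precedents. Real powers are used as Lyapunov functions
in \cite[Section~2]{BL}, following the approach of~\cite{Jordan}. In
particular, transience is proved there with a small negative power, which
we use here to bound an occupation integral. Comparing the characteristic
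function of an asymptotically homogeneous Markov chain with that of a
random walk is a known method; see Korshunov~\cite{Korshunov}. The use of
complex exponentials in Section~\ref{sec-as} is adapted from Doob's
martingale treatment of series of independent random variables
\cite[Chapter~VII]{Doob}. Our contribution is to observe that a single
elementary estimate on the generator supplies everything that these
arguments need.

\subsection{Model and results}

Let $X$ be the Markov jump process on $\Z_+=\{0,1,\ldots\}$ with generator
given by $Qf(0)=0$ and
\begin{equation}\label{gen}
 Qf(k)=k\alpha_k\{f(k+1)-f(k)\}+\beta_k\{\E f(\xi_k)-f(k)\},\qquad k\ge1.
\end{equation}
Here $\alpha_k,\beta_k>0$, and $\xi_k$, the state after a catastrophe in
state~$k$, takes values in $\{0,\ldots,k\}$, with $\pr[\xi_k=k]<1$. Write
$kp_k$ for its mean and $\sigma_k^2$ for its variance. The assumptions of
\cite[Section~2]{BL} are equivalent to the existence of $\alpha,\beta>0$,
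$0<p<1$ and $0<\gamma\le1$ for which
\begin{equation}\label{assn}
 |\alpha_k-\alpha|+|\beta_k-\beta|+|p_k-p|+k^{-2}\sigma_k^2=O(k^{-\gamma}).
\end{equation}
The graph described above corresponds to $\alpha_k=q+p(1-q)$,
$\beta_k=1-q$ and $\xi_k\sim{\rm Bi}(k,p)$. We assume~\eqref{assn}
throughout, together with the transience condition $\nu>0$, where
\[
 \nu:=\alpha-\beta\log(1/p);\qquad\text{we also set}\qquad
 v:=\sqrt\beta\,\log(1/p).
\]
The initial state $X_0=x_0\ge1$ is arbitrary, and $\log0:=-\infty$.

The sequences $(\alpha_k)$ and $(\beta_k)$ are bounded, so $X$ does not
explode. From any $k\ge1$, a run of catastrophes leads to absorption at~$0$
with positive probability. Each $k\ge1$ is therefore transient, and the
expected total time spent there is finite. In particular, the event
$\cX:=\{X_t\to\infty\}$ coincides a.s.\ with non-absorption, and
\begin{equation}\label{surv}
 \lim_{t\to\infty}\pr[X_t\ge1]=\pr[\cX].
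\end{equation}

The proof of the central limit theorem uses two textbook results. The first
is Dynkin's formula: for a non-explosive jump process, if $f$ and $Qf$ are
bounded, then $f(X_t)-\int_0^tQf(X_s)\,ds$ is a martingale. The second is
L\'evy's continuity theorem: if the Fourier transforms of finite measures
on~$\R$ converge pointwise to that of a finite measure~$\mu$, then the
measures converge weakly to~$\mu$.

Section~\ref{sec-clt} contains the whole proof of the central limit
theorem, \cite[Theorem~4.1]{BL}. The remaining sections treat its
companions: the almost sure growth theorem in Section~\ref{sec-as}, the
discrete time central limit theorem in Section~\ref{sec-disc}, and
processes with deaths and multiple births in Section~\ref{sec-var}. No
result of~\cite{BL} is used in the proofs. References to its numbering are
to the arXiv version.

\section{The central limit theorem}\label{sec-clt}

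\begin{theorem}\label{clt}
For every $x_0\ge1$ and $y\in\R$,
\[
 \lim_{t\to\infty}\pr\bigl[t^{-1/2}(\log X_t-\nu t)\ge y\bigr]
   =\pr[\cX]\,\{1-\Phi(y/v)\},
\]
where $\Phi$ is the standard normal distribution function.
\end{theorem}

For a process that grows exactly exponentially at rate~$\alpha$, and is
multiplied by~$p$ at rate~$\beta$, the function $x\mapsto x^z$ is an
eigenfunction of the generator, with eigenvalue
\[
 \psi(z):=\alpha z+\beta(p^z-1)=\nu z+\tfrac12v^2z^2+O(|z|^3)
 \qquad(z\to0).
\]
Our first lemma shows that this is nearly true for~$X$. For $z$ in the half
disc $D:=\{z\in\mathbb{C}\colon|z|\le1,\ {\rm Re}\,z\le0\}$, define
\[
 f_z(0):=0,\qquad f_z(k):=k^z\quad(k\ge1),
\]
so that $|f_z|\le1$. Put $\delta:=\gamma/2$ and $g:=f_{-\delta}$.

\begin{lemma}\label{eigen}
Uniformly in $z\in D$ and $k\ge1$,
\begin{align}
 k\alpha_k\{f_z(k+1)-f_z(k)\}&=\alpha zk^z+O(k^{-\delta}),\label{birth}\\
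 \E f_z(\xi_k)&=p^zk^z+O(k^{-\delta}).\label{cat}
\end{align}
Consequently, there is a constant $C$ such that, for all $z\in D$,
\begin{equation}\label{key}
 Qf_z=\psi(z)f_z+r_z,\qquad\text{where}\quad|r_z|\le Cg\ \text{ on }\Z_+.
\end{equation}
\end{lemma}

\begin{proof}
On $[1,\infty)$, the function $x^z$ and its first two derivatives are
bounded in modulus by $1$, $1/x$ and $2/x^2$, respectively. Taylor's
theorem and~\eqref{assn} thus give~\eqref{birth}. For~\eqref{cat}, since
$|p^z|\le1/p$, it is enough to consider $k$ such that $x:=pk\ge2$. Then
\[
 |f_z(j)-x^z|\le4|j-x|/x\qquad\text{for all }j\in\Z_+.
\]
Indeed, for $j\ge x/2$ this follows from the bound on the first derivative,
and for $j<x/2$ the left side is at most~$2$, while the right side
exceeds~$2$. Since
$\E|\xi_k-pk|\le\sigma_k+k|p_k-p|=O(k^{1-\delta})$, we
obtain~\eqref{cat}. Substituting both estimates into~\eqref{gen}, and using
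$\beta_k=\beta+O(k^{-\gamma})$, gives~\eqref{key} for $k\ge1$. At $k=0$,
every term vanishes.
\end{proof}

Taking $z$ to be negative shows that the error in~\eqref{key} is integrable
along the process.

\begin{lemma}\label{occ}
We have $\int_0^\infty\E g(X_s)\,ds<\infty$.
\end{lemma}

\begin{proof}
Because $\psi(0)=0$ and $\psi'(0)=\nu>0$, we can choose $0<\eta<\delta$
with $\psi(-\eta)<0$. By~\eqref{key},
\[
 Qf_{-\eta}(k)+g(k)\le\psi(-\eta)k^{-\eta}+(C+1)k^{-\delta},\qquad k\ge1.
\]
The right side is at most $C+1$, and is negative for all $k$ larger than
some~$K$. Hence $g\le-Qf_{-\eta}+(C+1)\mathbf{1}_{[1,K]}$ on~$\Z_+$. Since
$0\le f_{-\eta}\le1$, Dynkin's formula gives, for all~$t$,
\[
 \int_0^t\E g(X_s)\,ds\le1+(C+1)\int_0^\infty\pr[1\le X_s\le K]\,ds.
\]
The last integral is finite, because the states $1,\ldots,K$ are transient.
\end{proof}

Taking $z$ to be imaginary now proves the theorem.

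\begin{proof}[Proof of Theorem~\ref{clt}]
For $-1\le\theta\le1$, let
\[
 \phi_t(\theta):=\E f_{i\theta}(X_t)
   =\E\bigl\{e^{i\theta\log X_t};\,X_t\ge1\bigr\}.
\]
By Dynkin's formula and~\eqref{key}, $\phi_t(\theta)$ is absolutely
continuous in~$t$, with derivative
$\psi(i\theta)\phi_t(\theta)+\E r_{i\theta}(X_t)$. Thus, for $s\le t$,
\[
 \phi_t(\theta)=e^{(t-s)\psi(i\theta)}\phi_s(\theta)
    +\int_s^te^{(t-w)\psi(i\theta)}\,\E r_{i\theta}(X_w)\,dw.
\]
Since ${\rm Re}\,\psi(i\theta)=\beta\{\cos(\theta\log p)-1\}\le0$, it
follows that
\begin{equation}\label{compare}
 \bigl|\phi_t(\theta)-e^{(t-s)\psi(i\theta)}\phi_s(\theta)\bigr|
   \le C\int_s^\infty\E g(X_w)\,dw=:\varepsilon(s).
\end{equation}
Fix $s\ge0$ and $u\in\R$, take $\theta=u/\sqrt t$, and let $t\to\infty$.
Then $(t-s)\psi(i\theta)-iu\nu\sqrt t\to-v^2u^2/2$, by the expansion
of~$\psi$, and $\phi_s(\theta)\to\pr[X_s\ge1]$, by bounded convergence.
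Therefore
\[
 \limsup_{t\to\infty}\,\bigl|e^{-iu\nu\sqrt t}\phi_t(u/\sqrt t)
    -e^{-v^2u^2/2}\,\pr[X_s\ge1]\bigr|\le\varepsilon(s).
\]
Now let $s\to\infty$. By Lemma~\ref{occ} and~\eqref{surv}, we obtain
\[
 \lim_{t\to\infty}\E\bigl\{e^{iu(\log X_t-\nu t)/\sqrt t};\,X_t\ge1\bigr\}
   =\pr[\cX]\,e^{-v^2u^2/2},
\]
and the continuity theorem completes the proof.
\end{proof}

\begin{remark}
The limit is not trivial, since~\eqref{key} also shows that $\pr[\cX]>0$.
With $\eta$ as in the proof of Lemma~\ref{occ}, let
$V(k):=(k\vee1)^{-\eta}$. Then $V=f_{-\eta}+1-f_0$, so that
$QV\le\psi(-\eta)f_{-\eta}+2Cg$, which is negative above some $K'\ge1$. By
optional stopping, the probability of ever entering $[0,K']$ from a state
$k>K'$ is at most $V(k)/V(K')<1$. Such a state can be reached from~$x_0$ by
births.
\end{remark}

\section{Almost sure growth}\label{sec-as}

Let $Z_t$ be the number of catastrophes up to time~$t$, including those
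that leave~$X$ unchanged. The next result is \cite[Theorem~3.1]{BL}. It was
not needed above, but it follows from the same two lemmas.

\begin{theorem}\label{as}
The process $W_t:=e^{-\alpha t}p^{-Z_t}X_t$ converges a.s.\ to a finite
limit~$W$, and $\{W>0\}=\cX$ a.s.
\end{theorem}

\begin{proof}
Off $\cX$, we a.s.\ have $W_t=0$ for all large~$t$. It is thus enough to
show that $\log W_t$ has a finite limit a.s.\ on~$\cX$.

Fix $\theta\in[0,1]$, write $z=i\theta$, and set
$F(t,k,l):=e^{-\alpha zt}p^{-zl}f_z(k)$. Then $|F|\le1$, and
$F(t,X_t,Z_t)=e^{i\theta\log W_t}$ on~$\cX$. If $\cA$ is the generator of
$(t,X_t,Z_t)$, then $\cA F(t,0,l)=0$ and, for $k\ge1$,
\begin{align*}
 \cA F(t,k,l)=e^{-\alpha zt}p^{-zl}\Bigl[\,
   &k\alpha_k\{f_z(k+1)-f_z(k)\}-\alpha zk^z\\
   &\quad+\beta_k\{p^{-z}\E f_z(\xi_k)-k^z\}\Bigr].
\end{align*}
This is $O(g(k))$, uniformly in $t$ and~$l$, by \eqref{birth}
and~\eqref{cat}. By Lemma~\ref{occ},
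$\int_0^\infty|\cA F(s,X_s,Z_s)|\,ds$ therefore has finite mean. Hence the
Dynkin martingale
\[
 F(t,X_t,Z_t)-\int_0^t\cA F(s,X_s,Z_s)\,ds
\]
is bounded in~$L^1$, and converges a.s. The integral also converges a.s.,
and thus so does $F(t,X_t,Z_t)$.

By Fubini's theorem, almost every path in~$\cX$ has the property that
$e^{i\theta\log W_t}$ converges for almost every $\theta\in[0,1]$. Fix such
a path, take any sequences $s_n,t_n\to\infty$, and put
$d_n:=\log W_{t_n}-\log W_{s_n}$. Then $e^{i\theta d_n}\to1$ for almost
every $\theta\in[0,1]$, so that
\[
 \frac{\sin d_n}{d_n}=\int_0^1\cos(\theta d_n)\,d\theta\ \to\ 1,
\]
where the ratio is read as $1$ if $d_n=0$. This forces $d_n\to0$, and so
$\log W_t$ satisfies the Cauchy criterion.
\end{proof}

\section{The discrete time chain}\label{sec-disc}

Suppose now that $\alpha_k,\beta_k\le1$ for all~$k$, as is the case for the
DD models of \cite[Section~1.1]{BL}. Fix $m_0\ge1$, and let
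$(Y_m,\,m\ge m_0)$ be the Markov chain with $Y_{m_0}=x_0$ and
\begin{equation}\label{disc}
 \E\{f(Y_{m+1})\mid Y_m=k\}=f(k)+\frac{Qf(k)}{m+1},\qquad k\le m;
\end{equation}
if $Y_m>m$, then $Y_{m+1}:=Y_m$. When $x_0$ is drawn from the degree
distribution of an initial graph on $m_0$ vertices, the law of $Y_m$ is the
expected degree distribution of the DD graph with $m$ vertices. The
following is the central limit theorem of \cite[Section~6.1]{BL}.

\begin{theorem}\label{clt-disc}
For every $x_0\ge1$ and $y\in\R$,
\[
 \lim_{m\to\infty}\pr\bigl[(\log m)^{-1/2}(\log Y_m-\nu\log m)\ge y\bigr]
   =\pr[\cX]\,\{1-\Phi(y/v)\}.
\]
\end{theorem}

\begin{proof}
If $x_0>m_0$, the chain waits until time~$x_0$. We may therefore assume
that $x_0\le m_0$, and then $Y_m\le m$ for all~$m$. Let $\lambda_k>0$ be
the rate at which $X$ leaves a state $k\ge1$. Given $Y_m=k$, the chain
leaves $k$ at the next step with probability $\lambda_k/(m+1)$. These
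probabilities have infinite sum, so it leaves eventually, and its
destination has the same law as for~$X$. Thus, as noted in~\cite{BL}, the
jump chains of $X$ and $Y$ agree in law. In particular,
$\pr[Y_m\ge1]\to\pr[\cX]$. The expected numbers of departures from $k$ also
agree:
\[
 \lambda_k\sum_{m\ge m_0}\frac{\pr[Y_m=k]}{m+1}
   =\lambda_k\int_0^\infty\pr[X_t=k]\,dt.
\]
Multiplying by $g(k)/\lambda_k$ and adding over $k\ge1$, we deduce from
Lemma~\ref{occ} that $\sum_m\E g(Y_m)/(m+1)<\infty$.

Put $\chi_m(\theta):=\E f_{i\theta}(Y_m)$. Uniformly in
$-1\le\theta\le1$, we have
$1+\psi(i\theta)/(m+1)=\{(m+1)/m\}^{\psi(i\theta)}+O(m^{-2})$, so that
\eqref{disc} and~\eqref{key} give
\[
 \chi_{m+1}(\theta)=\Bigl(\frac{m+1}m\Bigr)^{\psi(i\theta)}\chi_m(\theta)
    +O\Bigl(\frac1{m^2}+\frac{\E g(Y_m)}{m+1}\Bigr).
\]
The multipliers have modulus at most~$1$. Iterating, for $m_0\le n\le m$
and a constant~$C'$,
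\[
 \bigl|\chi_m(\theta)-(m/n)^{\psi(i\theta)}\chi_n(\theta)\bigr|
   \le C'\sum_{l\ge n}\Bigl(\frac1{l^2}+\frac{\E g(Y_l)}{l+1}\Bigr),
\]
and the right side tends to zero as $n\to\infty$. This is~\eqref{compare},
with $t=\log m$ and $s=\log n$. As in the proof of Theorem~\ref{clt}, we
take $\theta=u/\sqrt{\log m}$, let $m\to\infty$ and then $n\to\infty$, and
apply the continuity theorem.
\end{proof}

\section{Processes with deaths and multiple births}\label{sec-var}

In \cite[Section~7.1]{BL}, the births in~\eqref{gen} are replaced by jumps
$k\to k+j$ at rates $ka_{k,j}$, for $j\in\{-1,1,2,\ldots\}$; the value
$j=-1$ represents the loss of an edge. The conditions imposed there imply
that
\begin{equation}\label{branch}
 \sum_jja_{k,j}=\alpha+O(k^{-\gamma})\qquad\text{and}\qquad
 \sup_k\sum_jj^2a_{k,j}<\infty,
\end{equation}
where $\alpha$ now denotes the limiting net growth rate. The assumptions on
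the catastrophes are unchanged.

\begin{theorem}
If \eqref{branch} holds and $\nu>0$, then Theorems \ref{clt} and~\ref{as}
are true for the modified process.
\end{theorem}

\begin{proof}
The generator applied to the function $k\mapsto k$ is bounded above by a
multiple of~$k$, so there is no explosion. The state $0$ is still absorbing
and accessible from every state, so all positive states are transient.
Apart from these two facts, the births entered the proofs only
through~\eqref{birth}. For $k\ge2$ and $z\in D$, Taylor's theorem gives
\[
 |f_z(k+j)-f_z(k)-jzk^{z-1}|\le j^2/(k-1)^2,
\]
and hence, by~\eqref{branch},
\[
 k\sum_ja_{k,j}\{f_z(k+j)-f_z(k)\}=\alpha zk^z+O(k^{-\gamma}).
\]
This also holds for $k=1$, because the left side is then bounded uniformly
in~$z$. With this estimate in place of~\eqref{birth}, both proofs apply as
written.
\end{proof}

\end{document}
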